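# Eliminating infinitely many sorts: a universality theorem for interpretations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zayton proved that theories with finitely many sorts and single-sorted theories form biequivalent bicategories. We give functorial reductions with no restriction on the number of sorts. The category of many-sorted theories, with interpretations taken up to definable isomorphism, embeds fully into that of single-sorted theories. For complete theories one can also retain all definable isomorphisms. Both results follow from a characterization of the small bicategories with invertible 2-cells that are realized by complete single-sorted theories. We also find the least signature size that permits a reduction faithful on all 2-cells, and determine exactly how far Zayton's biequivalence extends.

## 1. Results

We use the framework of [Z]. For an infinite cardinal $\kappa$, let $\mathbf T_\kappa$ be the following bicategory.

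- Its objects are many-sorted first-order theories with at most $\kappa$ sort and relation symbols.
- A 1-cell $f:S\to T$ is a piecewise interpretation. It defines, uniformly and without parameters in each $M\models T$, a model $f^*M\models S$. The sorts of $f^*M$ are definable quotients of finite disjoint unions of definable sets.
- A 2-cell $f\Rightarrow g$ is a uniformly definable elementary embedding $f^*M\to g^*M$.

Up to renaming of symbols, $\mathbf T_\kappa$ is small. Let $\mathbf S_\kappa$ be its full sub-bicategory of single-sorted theories. We write $\operatorname{Ho}$ for the category obtained by identifying isomorphic 1-cells, and a superscript $\cong$ for the restriction to invertible 2-cells. A pseudofunctor has a property *locally* if all its functors on hom-categories have it. Complete theories are assumed consistent.

### Previous results

Barrett and Halvorson [BH] showed that a theory with finitely many sorts is Morita equivalent to a single-sorted theory, and that this can fail with infinitely many sorts. Zayton [Z, §4] proved the strongest functorial statement I know:

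> The inclusion of $\mathbf S_\kappa$ into the bicategory of finitely sorted theories in $\mathbf T_\kappa$ is a biequivalence.

His reduction therefore preserves and reflects interpretability. The counterexample of [BH] concerns only reductions that replace a theory by an equivalent one. It leaves open whether the interpretations among infinitely sorted theories can be reproduced among single-sorted theories.

### New results

**Theorem A (arbitrarily many sorts).** Let $\kappa$ be infinite.

1. For some $\lambda$ there is a full and faithful functor $\operatorname{Ho}\mathbf T_\kappa\to\operatorname{Ho}\mathbf S_\lambda$. In particular, it preserves and reflects interpretability, retracts and bi-interpretability.
2. For some $\lambda$ there is a pseudofunctor $U$ from the complete theories in $\mathbf T_\kappa^{\cong}$ to $\mathbf S_\lambda$ that induces equivalences $\mathbf T_\kappa^{\cong}(S,T)\simeq\mathbf S_\lambda(US,UT)$.
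3. A locally faithful pseudofunctor $W:\mathbf T_\kappa\to\mathbf S_\lambda$ exists if and only if $\lambda\ge2^\kappa$. It can be chosen with conservative interpretations $T\to WT$, pseudonatural in $T$. For sufficiently large $\lambda$ it can also be chosen to reflect interpretability.

Parts 1 and 2 follow from a universality theorem.

**Theorem B.** Let $\mathcal K$ be a small bicategory whose 2-cells are invertible. The following are equivalent.

1. $\mathcal K$ is biequivalent to a full sub-bicategory of some $\mathbf S_\lambda$ consisting of complete theories.
2. For every $g:y\to z$ and every $x$, the functor $g\circ-:\mathcal K(x,y)\to\mathcal K(x,z)$ is faithful.

Thus every small category occurs. In particular, every monoid is the monoid of self-interpretations, up to definable isomorphism, of a complete single-sorted theory. Engler and Zayton [EZ] study when this monoid is trivial, and Visser [V] studies when it is a group. Universality theorems for ordinary categories are classical [PT], and Barto [B] proved one for interpretations between varieties.

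The last theorem gives the exact extent of Zayton's biequivalence, even when arbitrary pseudofunctors and arbitrarily large signatures are allowed. Call a theory *sort-finite* if it has a finite set $\Delta$ of sorts such that every model is the definable closure of its elements with sorts in $\Delta$.

**Theorem C.** Let $\mathcal C$ be a full sub-bicategory of $\mathbf T_\kappa$ containing all finitely sorted theories. The following are equivalent.

1. Every theory in $\mathcal C$ is sort-finite.
2. The inclusion $\mathbf S_\kappa\to\mathcal C$ is a biequivalence.
3. Some pseudofunctor from $\mathcal C$ to some $\mathbf S_\lambda$ is locally faithful and locally full.
4. Some pseudofunctor from $\mathcal C$ to some $\mathbf S_\lambda$ is locally faithful and locally essentially surjective.

Moreover, no pseudofunctor $\mathbf T_\kappa^{\cong}\to\mathbf S_\lambda^{\cong}$ has the properties in 3 or in 4.

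Consequently, A(1) cannot be lifted to a locally faithful pseudofunctor, completeness cannot be dropped from A(2), and local fullness cannot be added to A(3).

The embeddings in A(1) and A(2) encode the interpretations between theories. They do not send each theory to an equivalent one, and I have not minimized their signatures. I also do not decide whether A(2) extends to non-invertible 2-cells.

**Conventions.** We work in ZFC. "Definable" means without parameters unless stated otherwise. If $T$ is the theory of a class of structures, then being an interpretation in $T$, being a 2-cell, and equality of 2-cells can all be checked in the members of that class.

Sections 2–4 prove Theorem B. We first represent $\mathcal K$ by group actions. We then attach algebraically closed fields to each action so that every interpretation must come from a morphism of actions.

## 2. From bicategories to group actions

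Let $R$ be an infinite set. An *$R$-algebra* is a nonempty set $I$ with partial unary operations $i\mapsto i\cdot r$, for $r\in R$. A homomorphism $\varphi$ satisfies $\varphi(i\cdot r)=\varphi(i)\cdot r$ whenever $i\cdot r$ is defined. Define a 2-category $\mathcal A_R$ as follows.

- An object $(\mathbb G,I)$ is a small connected groupoid $\mathbb G$ with a functor $I$ from $\mathbb G$ to $R$-algebras. Each $\operatorname{Aut}(a)$ and each $I(a)$ has size at most $|R|$, and all orbits of $\operatorname{Aut}(a)$ on $I(a)$ are infinite.
- A 1-cell $(\mathbb G,I)\to(\mathbb H,L)$ is a functor $\rho:\mathbb H\to\mathbb G$ with a natural transformation $\varphi:I\rho\Rightarrow L$.
- A 2-cell $(\rho,\varphi)\Rightarrow(\rho',\varphi')$ is a natural isomorphism $g:\rho\Rightarrow\rho'$ with $\varphi'\circ I(g)=\varphi$.

Every object is equivalent to its restriction to a single vertex group. So $\mathcal A_R$ is biequivalent to its full sub-2-category $\mathcal A^1_R$ of pairs $(G,I)$ in which $G$ is a group.

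**Proposition 2.1.** If $\mathcal K$ satisfies B(2), then for all sufficiently large $R$ there is a pseudofunctor $\mathcal K\to\mathcal A_R^1$ that is locally an equivalence.

*Proof.* By the coherence theorem we may assume that $\mathcal K$ is a strict 2-category. It suffices to map into $\mathcal A_R$. Let $\nu$ be an infinite cardinal bounding the number of cells of $\mathcal K$.

**Step 1: connected groupoids.** For $y\in\mathcal K$, form a groupoid $\mathbb G^0_y$ from $\bigsqcup_z\mathcal K(y,z)$ by adjoining an invertible arrow $t_{g,f}:f\to gf$ for each composable pair, subject to
$$(g\alpha)\,t_{g,f}=t_{g,f'}\,\alpha\qquad(\alpha:f\Rightarrow f').$$
It is connected, since $t_{f,\mathrm{id}}$ joins $\mathrm{id}_y$ to $f$.

Each $\mathcal K(y,z)$ maps faithfully into $\mathbb G_y^0$. To see this, call a set-valued functor on a groupoid *free* if every vertex group acts freely with exactly $\nu$ orbits. Free functors exist, are faithful, and are unique up to isomorphism. Choose a free $\Omega_z$ on each $\mathcal K(y,z)$. For $g:z\to z'$, condition B(2) implies that $\Omega_{z'}\circ(g\circ-)$ is free, hence isomorphic to $\Omega_z$. Choosing such isomorphisms as the values of the $t_{g,-}$ extends the $\Omega_z$ to a functor on $\mathbb G_y^0$. Faithfulness follows.

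A 1-cell $l:x\to y$ gives a functor $l^*:\mathbb G_y^0\to\mathbb G_x^0$ by precomposition, with $t_{g,f}\mapsto t_{g,fl}$. A 2-cell $\alpha:l\Rightarrow l'$ gives a natural isomorphism $l^*\Rightarrow l'^*$ with component $f\alpha$ at $f$. This defines a strict 2-functor, contravariant on 1-cells. It is injective on parallel 2-cells, because the component at $\mathrm{id}_y$ is $\alpha$.

**Step 2: removing small quotients.** Choose a simple group $\Sigma$ of size greater than $\nu$ with an element $s_0$ of infinite order. For example, take $\mathrm{PSL}_2$ of a large field of characteristic zero. Let $\mathbb G_y$ have the objects of $\mathbb G_y^0$, with
$$\mathbb G_y(a,b)=\mathbb G_y^0(a,b)^\Sigma\times\Sigma,\qquad (u,s)(v,t)=(u\cdot{}^sv,\,st),\qquad {}^sv(\xi)=v(s^{-1}\xi).$$
Let functors act coordinatewise, leaving the $\Sigma$-component fixed. Let natural isomorphisms act by constant families with $\Sigma$-component $1$. This is again a strict 2-functor. Write $\alpha_b:f^*b\to f'^*b$ for the component of $\alpha:f\Rightarrow f'$ at $b$. Two properties hold.

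(P1) For fixed $f,f',b$, the map $\alpha\mapsto\alpha_b$ is injective.

(P2) Every homomorphism from a vertex group of $\mathbb G_y$ to a group of size at most $\nu$ is trivial.

Property (P1) follows from Step 1 and connectedness. For (P2), a vertex group has the form $G^\Sigma\rtimes\Sigma$, and the homomorphism kills $\Sigma$ by simplicity. Every $u\in G^\Sigma$ is a commutator $v^{-1}\cdot{}^{s_0}v$: solve for $v$ recursively along each orbit of $\langle s_0\rangle$, which is a copy of $\mathbb Z$. So $G^\Sigma$ is killed too.

**Step 3: algebras.** Choose an object $*_x$ of each $\mathbb G_x$. For $b\in\mathbb G_y$, let $I_y(b)$ consist of the classes $[f,u]$, where $f:x\to y$ has arbitrary source and $u:*_x\to f^*b$, under the identifications
$$[f,u]=[f',\alpha_bu]\qquad(\alpha:f\Rightarrow f').$$
An arrow $h:b\to b'$ acts by $[f,u]\mapsto[f,f^*(h)u]$. The subgroup $\Sigma$ of $\operatorname{Aut}(b)$ acts freely, since each $\alpha_b$ has trivial $\Sigma$-component. Hence all orbits are infinite.

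For $l:x'\to x$ and $w:*_{x'}\to l^*(*_x)$, put
$$[f,u]\cdot(l,w)=[fl,\,l^*(u)w]$$
when $f$ has source $x$, and leave it undefined otherwise. Take $R$ large enough to index these operations and to bound all the cardinalities. Its remaining elements index empty operations.

A 1-cell $g:y\to z$ gives the 1-cell $(g^*,\varphi_g)$ of $\mathcal A_R$, where $\varphi_g[f,u]=[gf,u]$. A 2-cell $\beta:g\Rightarrow g'$ gives a 2-cell of $\mathcal A_R$, because $f^*(\beta_c)=(\beta f)_c$. We obtain a strict 2-functor $y\mapsto(\mathbb G_y,I_y)$.

**Step 4: local equivalence.** Fix $x,y$. We may restrict $\mathbb G_y$ to one object $b$, with group $H$.

Let $g:f^*b\to f'^*b$ be a 2-cell between the images of $f,f':x\to y$. Evaluate $\varphi_{f'}I_x(g)=\varphi_f$ at an element $[\mathrm{id}_x,u]$. This gives $[f',gu]=[f,u]$. So $g=\alpha_b$ for some $\alpha:f\Rightarrow f'$, unique by (P1).

Now let $(\rho,\varphi)$ be any 1-cell from $(\mathbb G_x,I_x)$ to $(H,I_y(b))$. Choose $v:*_x\to\rho(b)$. The element $e=[\mathrm{id}_x,v]$ generates the algebra $I_x(\rho(b))$. Since $e\cdot(\mathrm{id}_x,\mathrm{id})$ is defined, $\varphi(e)=[f,u]$ for some $f$ with source $x$. The homomorphisms $\varphi$ and $\varphi_fI_x(uv^{-1})$ agree at $e$, so they are equal.

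After conjugating by $uv^{-1}$, we may therefore assume that $\rho(b)=f^*b$ and $\varphi=\varphi_f$. Equivariance at $[\mathrm{id}_x,u]$ now says that $[f,\rho(h)u]=[f,f^*(h)u]$ for $h\in H$. Thus
$$\rho(h)=\chi(h)_b\,f^*(h)$$
for a unique $\chi(h)\in\operatorname{Aut}(f)$. By naturality, $\chi(h)_b$ commutes with $f^*(H)$. Hence $\chi$ is a homomorphism. It is trivial by (P2), so $\rho=f^*$. ∎

## 3. A graph coding

We need a version of the classical replacement construction; see [PT, HN]. We include a proof because we use its explicit form.

For $j=1,2,3$, let $J_j$ be the graph on $\{0,\dots,33\}$ with

- *short* edges $\{m,n\}$ whenever $1\le|m-n|\le2$;
- *long* edges forming the 5-cycle $0,\ 6,\ 12,\ 15+3j,\ 33$.

Its triangles are exactly the triples of consecutive integers.

A *system* is a set $A$ with three irreflexive binary relations $\to_1,\to_2,\to_3$, such that every element belongs to a related pair. Form a graph $A^\#$ by attaching to the vertex set $A$ a new copy of $J_j$ for each pair $a\to_jb$, identifying $1$ with $a$ and $4$ with $b$. This graph has no loops or isolated vertices.

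**Lemma 3.1.** Every graph homomorphism $A^\#\to B^\#$ is induced by a unique homomorphism of systems $A\to B$.

*Proof.* It suffices to show that every homomorphism $u:J_j\to B^\#$ is the inclusion of an attached copy of $J_j$.

The attached copies are induced subgraphs, and each edge or triangle lies in exactly one of them. Consecutive triangles of $J_j$ share an edge. So $u$ maps into a single copy, say of $J_l$.

Both $u(n)$ and $u(n+3)$ complete $\{u(n+1),u(n+2)\}$ to a triangle. They therefore differ by $0$ or $\pm3$. So on multiples of $3$, the map $u$ does not increase numerical distance and takes values in one residue class modulo $3$. It follows that $u$ maps the long 5-cycle into the long 5-cycle, and hence onto it.

Only $\{0,33\}$ can map onto $\{0,33\}$. Thus on multiples of $3$, the map $u$ is the identity or $n\mapsto33-n$. The latter sends $6$ to $27$, which lies on no long edge. So $u$ fixes the multiples of $3$, and $l=j$.

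It now preserves each pair $\{3n+1,3n+2\}$. The only edge between two consecutive such pairs is $\{3n+2,3n+4\}$. Hence $u$ is the identity. ∎

Every set carries a binary relation whose only endomorphism is the identity [VPH]. Fix such a relation $\prec$ on $R$. It is irreflexive, since a loop would give a constant endomorphism. For an $R$-algebra $I$, make $I\times R$ a system by
$$\begin{aligned}
(i,r)&\to_1(i,r')&&\text{if }r\ne r',\\
(i,r)&\to_2(i,r')&&\text{if }r\prec r',\\
(i,r)&\to_3(i\cdot r,r')&&\text{if }r\ne r'\text{ and }i\cdot r\text{ is defined.}
\end{aligned}$$
Put $V(I)=(I\times R)^\#$. A homomorphism $\varphi:I\to L$ induces a graph homomorphism $V(I)\to V(L)$, also written $\varphi$.

## 4. From group actions to theories

**Proposition 4.1.** For every infinite $R$ there is a pseudofunctor $U$ from $\mathcal A^1_R$ to the complete finitely sorted theories in some $\mathbf T_\lambda$ that is locally an equivalence.

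We use three published results.

- Every field of characteristic zero has an extension field whose only endomorphism is the identity (Dugas–Göbel [DG], applied to the trivial monoid).
- An infinite field definable with parameters in a pure algebraically closed field is isomorphic to it by a map definable with parameters (Poizat [P]).
- If a group acts with only infinite orbits, then every finite set is disjoint from one of its translates (Neumann's lemma [N]).

Fix a field $k$ of characteristic zero with $|k|>|R|$ whose only endomorphism is the identity. Let $K$ be its algebraic closure.

### 4.1. The structures

Given $(G,I)$, choose injections $g\mapsto\bar g$ and $i\mapsto\bar i$ of $G$ and $I$ into $R$. The structure $M(G,I)$ has seven sorts.

1. The set $R$, with all finitary relations as primitives.
2. A copy $P$ of $G$, with the right action $(p,\bar g)\mapsto pg$.
3. The set $I$, with the maps $(p,\bar i)\mapsto pi$ and $(i,r)\mapsto i\cdot r$.
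4. The graph $V=V(I)$. It is a finite disjoint union of definable subsets of $I\times R$ and $(I\times R)^2$, and the inclusion maps are primitives.
5. The set $C=V\times\{1,2,3\}$, with its projection to $V$. The fibres $C_v$ carry no further structure.
6. The set $D$ of pairs $\{a,b\}\subseteq C$ lying over adjacent vertices, with the membership relation.
7. The set $F=D\times K$, with its projection to $D$, the field operations on the fibres $F_d$, and a predicate $D\times\{c\}$ for each $c\in k$.

Partial maps are represented by their graphs. We call the first four sorts the *base*, and put $U(G,I)=\operatorname{Th}M(G,I)$.

The group $G$ acts by automorphisms. It acts on $P$ by left multiplication and on $I$ as given, and it acts trivially on $R$, on $\{1,2,3\}$ and on $K$.

Each $p\in P$ gives the base coordinates in $R$, and every relation on $R$ is primitive. Three consequences follow.

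- The automorphisms of the base are exactly the elements of $G$.
- Every $G$-invariant relation on the base is definable: say that the coordinates relative to some $p$ satisfy the appropriate relation on $R$. Hence every equivariant map between sets interpreted in the base is definable.
- Every $G$-set $Y$ of size at most $|R|$ is interpreted in the base, by coding $Y$ in $R$ and letting $(p,\bar y)$ represent $py$.

Let $\Pi$ be the group of automorphisms fixing $1\in P$, or equivalently fixing the base pointwise. An element $\pi\in\Pi$ consists of arbitrary permutations of the sets $C_v$ and arbitrary $k$-isomorphisms $F_d\to F_{\pi d}$.

Every element of $M(G,I)$ is algebraic over $1$. Thus $\Pi$ has finite orbits, also on interpreted sets. Since elementary maps extend to algebraic closures, elements with the same type over $1$ are $\Pi$-conjugate. Therefore:

(D) An element of an interpreted set that is fixed by $\Pi$ is definable from $1$.

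Now take any model of $U(G,I)$ and name distinct $d_1,\dots,d_s\in D$. Up to interdefinability, the result is the disjoint union of the fields $F_{d_j}$, with constants, and the remaining structure. Induction on formulas gives:

(O) Every subset of $F_{d_1}^{n_1}\times\dots\times F_{d_s}^{n_s}$ definable with parameters is a finite union of products of constructible subsets of the $F_{d_j}^{n_j}$.

This implies:

(U) If a field embedding $F_d\to F_{d'}$ is definable with parameters, then $d=d'$ and the embedding is the identity.

Indeed, an infinite injection is not a finite union of rectangles, so $d=d'$. Its fixed field is then constructible and infinite, hence cofinite, hence all of $F_d$.

### 4.2. The pseudofunctor

Let $(\rho,\varphi):(G,I)\to(H,L)$. Through $\rho$, the group $H$ acts on the base of $M(G,I)$. So this base is interpreted in the base of $M(H,L)$, with $R$ interpreted as itself, and $\varphi:V(I)\to V(L)$ is definable.

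Extend $\varphi$ to the other sorts by
$$(v,j)\mapsto(\varphi v,j),\qquad\{a,b\}\mapsto\{\varphi a,\varphi b\},\qquad(d,z)\mapsto(\varphi d,z).$$
Interpret the sort $C$ as the pullback of the sort $C$ of $M(H,L)$ along $\varphi$. Define $D$ from it, and interpret $F$ as the corresponding pullback.

This defines an interpretation $U(\rho,\varphi)$ whose interpreted structure is identified with $M(G,I)$. Under this identification $H$ acts through $\rho$, and the maps $\varphi$ are definable and bijective on the fibres of $C$ and $F$.

A 2-cell $(\rho,\varphi)\Rightarrow(\rho',\varphi')$ is an element $g\in G$ with $g\rho(h)=\rho'(h)g$ and $\varphi'g=\varphi$. Its action on $M(G,I)$ is a definable isomorphism $U(g)$ between the two interpretations. On the base, definability follows from equivariance. On $C$, $D$ and $F$ in turn, the map is defined fibrewise by the equation $\varphi'g=\varphi$.

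The same argument shows that the identity map of $M(G,I)$ is a definable isomorphism between a composite of these interpretations and the interpretation assigned to the composite 1-cell. It also applies to identity 1-cells. Take these isomorphisms as the structural cells of $U$. They satisfy the coherence axioms because all of them act as identity maps. They are natural because whiskering $U(g)$ on either side acts as $g$ or as its image under the relevant $\rho$, exactly as in $\mathcal A_R^1$.

**Lemma 4.2.** $U$ is locally full and faithful.

*Proof.* Let $\eta:U(\rho,\varphi)\Rightarrow U(\rho',\varphi')$, viewed as an elementary self-embedding of $M(G,I)$. It fixes $R$, so it acts on the base as $g=\eta(1)$. Being definable, it commutes with $H$. Hence $g\rho(h)=\rho'(h)g$.

For each $d$, the map $\eta$ gives a field embedding $F_{\varphi d}\to F_{\varphi'\eta d}$ in $M(H,L)$, definable with parameters. By (U), $\varphi'\eta=\varphi$ on $D$ and $F$.

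Fix $a\in C_v$ and intersect the equal pairs $\{\varphi a,\varphi b\}=\{\varphi'\eta a,\varphi'\eta b\}$ as $b$ ranges over the fibre of a neighbour of $v$. This gives $\varphi'\eta=\varphi$ on $C$, hence on $V$ and $I$. So $g$ is a 2-cell, and $\eta=U(g)$ because $\varphi'$ is injective on fibres. Distinct elements $g$ act differently on $P$. ∎

### 4.3. Large interpreted fields

For the rest of this section let $M=M(H,L)$. Sort names without superscripts, and $\Pi$, refer to $M$.

**Lemma 4.3.** Let $(E_x)_{x\in X}$ be a family of fields interpreted without parameters in $M$, each of size greater than $|R|$. There are a definable map $\Phi:X\to D$ and a definable family of field isomorphisms $\theta_x:E_x\to F_{\Phi(x)}$.

*Proof.* In this proof, definability allows parameters until the last paragraph. Elements of $E_x$ are represented by tuples of length at most some fixed $n$. Write $q$ for the map from representatives to elements. A *$d$-slice* of $E_x$ is the image under $q$ of all representatives obtained from a given one by varying, within $F_d$, those coordinates that lie in $F_d$.

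*Every $E_x$ has an infinite slice.* Classify representatives by their piece, their coordinates outside $F$, and the fibres containing their other coordinates. There are at most $|R|$ classes, so one has infinite image. By (O), it contains a product $A_1\times\dots\times A_s$ with infinite image, where the $A_j$ are constructible over distinct fibres.

Apply (O) to the kernel of $q$ on this product. As the other coordinates are fixed in all possible ways, the kernel induces only finitely many equivalence relations on each $A_j$. If all of these had finitely many classes, then $q$ would factor through the product of the finite quotients by their common refinements. Its image would be finite. So some slice is infinite.

Slices form a uniformly definable family. For each $m$, the assertion that every $E_x$ has a slice with at least $m$ elements is first-order. Pass to an elementary extension that is $\mu^+$-saturated, where $\mu$ is the size of the language. There, too, every $E_x$ has an infinite slice. Fix $E=E_x$ in this extension, with an infinite $d$-slice.

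*The field $E$ is definably isomorphic to $F_d$.* Call a subset of $E$ *internal* if it is a definable image of a constructible set over $F_d$. By (O) and elimination of imaginaries in algebraically closed fields, an internal set $Y$ admits a definable bijection $b:Y_0\to Y$ with $Y_0$ constructible. So it has a well-defined dimension.

This dimension is at most $n$. Let $k_0\subseteq F_d$ be generated by the finitely many parameters and named elements of $F_d$ used to define the relation $q(\bar z)=b(y)$. Any automorphism of $F_d$ over $k_0$, extended by the identity elsewhere, preserves that relation. If it fixes a representative $\bar z$ of $b(y)$, then it fixes $y$. Thus every $y\in Y_0$ has transcendence degree at most $n$ over $k_0$. Since $F_d$ has infinite transcendence degree, $\dim Y_0\le n$.

We now use a standard dimension argument. Choose an internal $Y$ of maximal dimension, which is positive. For $a\in E$, the set $Y+aY$ is internal, so the map $(u,v)\mapsto u+av$ is not injective on $Y^2$. Hence
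$$a=\frac{u-u'}{v'-v}$$
for some $u,u',v,v'\in Y$ with $v\ne v'$. So $E$ itself is internal. By (O) it is definably isomorphic to a field definable in the pure field $F_d$. By Poizat's theorem it is definably isomorphic to $F_d$.

By (U), both $d$ and the isomorphism are unique. By saturation, instances of finitely many formulas define these isomorphisms for all $x$. Uniqueness lets us quantify out their parameters. The resulting definitions of $\Phi$ and $\theta$ also work in $M$. ∎

### 4.4. Every interpretation comes from a 1-cell

**Lemma 4.4.** $U$ is locally essentially surjective.

*Proof.* Let $N\models U(G,I)$ be interpreted in $M$. We mark its sorts by a superscript $N$. Each of its fields contains a copy of $k$. Lemma 4.3 therefore gives definable maps $\Phi:D^N\to D$ and $\theta_d:F^N_d\to F_{\Phi(d)}$.

**Step 1: $\Pi$ fixes the base of $N$.** The set $R^N$ has a definable linear order and $\Pi$ has finite orbits. So $\Pi$ fixes $R^N$ pointwise.

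Choose $p\in P^N$. Every element of the base of $N$ is definable from $p$ and elements of $R^N$. The stabilizer $\Pi_0$ of $p$ in $\Pi$ is therefore the pointwise stabilizer of that base. In particular, $H$ normalizes $\Pi_0$.

For finite $S\subseteq V$, the *part over $S$* consists of the fibres $C_v$ with $v\in S$, the pairs $d\in D$ contained in their union, and the corresponding fields $F_d$. Let $\Pi_S$ be its pointwise stabilizer in $\Pi$. Since $p$ is represented by a finite tuple, $\Pi_S\subseteq\Pi_0$ for some $S$.

All $H$-orbits on $V$ are infinite, because the first coordinate maps $V$ equivariantly to $L$. By Neumann's lemma, choose $h\in H$ with $hS\cap S=\varnothing$. Then $\Pi_{hS}=h\Pi_Sh^{-1}\subseteq\Pi_0$.

By the description of $\Pi$, every $\pi\in\Pi$ agrees on the part over $S$ with some element of $\Pi_{hS}$. Hence $\Pi=\Pi_{hS}\Pi_S=\Pi_0$.

**Step 2: a definable graph homomorphism.** Let $v,w\in V^N$ be adjacent. The nine elements of $D^N$ over $\{v,w\}$ form a $\Pi$-invariant set. The $\Pi$-orbits on $D$ are the nine-element grids $C_m\times C_n$, for edges $\{m,n\}$. Since $\Phi$ is equivariant, it maps our nine elements bijectively onto one such grid.

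A point stabilizer of $S_3\times S_3$ has orbits of sizes $1,2,2,4$ on the grid. So its only invariant partitions into three blocks of size three are the rows and the columns. After interchanging $m,n$ if necessary, we obtain equivariant bijections $\psi:C_v^N\to C_m$ and $\psi:C_w^N\to C_n$ with
$$\Phi(\{a,b\})=\{\psi a,\psi b\}.$$

The $\Pi$-sets $C_m$ are pairwise non-isomorphic and have no nontrivial automorphisms. Thus $m$ and $\psi|_{C_v^N}$ do not depend on $w$. The resulting map $\psi:C^N\to C$ is definable, since $\psi a$ is the unique common member of the pairs $\Phi(\{a,b\})$. It induces a definable graph homomorphism $V^N\to V$.

**Step 3: the base of $N$ is standard.** The theory of $M(G,I)$ says that $V^N=(I^N\times R^N)^\#$. By Lemma 3.1, our graph homomorphism comes from a definable homomorphism of systems
$$\tau:I^N\times R^N\to L\times R.$$
Preservation of $\to_1$ shows that $\tau$ maps each $\{i\}\times R^N$ injectively into a single set $\{\varphi(i)\}\times R$.

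The named elements of $R^N$ form an elementary copy of $R$. On this copy, the second coordinate of $\tau(i,-)$ is an endomorphism of $(R,\prec)$, hence the identity. By injectivity, $R^N$ has no other elements. We have thus definably identified $R^N$ with $R$, and $\tau=\varphi\times\mathrm{id}$. Preservation of $\to_3$ shows that $\varphi:I^N\to L$ is a homomorphism of $R$-algebras.

Coordinates relative to $p$ now identify the base of $N$ with that of $M(G,I)$. The action of $H$ on this base gives a homomorphism $\rho:H\to G$. Since $\varphi$ is definable, it is equivariant. So $(\rho,\varphi)$ is a 1-cell of $\mathcal A_R^1$.

**Step 4: a definable isomorphism.** By Step 1 and (D), $p$ is definable from $1\in P$. Translating by $H$, we see that $h\mapsto hp$ is a definable map $P\to P^N$.

In $U(\rho,\varphi)^*M$, the pair $(h,\bar y)$ represents $\rho(h)y$, for $y$ in $G$ or $I$. Send it to the element of $N$ with coordinate $\bar y$ relative to $hp$. This gives a definable isomorphism of bases. The fibrewise bijections $\psi$ and $\theta$ extend it definably to $C$, $D$ and $F$.

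It remains to check the predicates for $k$. Consider the subgroup $\prod_D\operatorname{Gal}(K/k)$ of $\Pi$ that fixes $C$. It fixes $V^N$, and it fixes $C^N$ because $\psi$ is equivariant and injective on fibres. So it fixes each $d\in D^N$ and each element $c_d\in F_d^N$ named by some $c\in k$. Hence $\theta_d(c_d)\in k$.

The map $c\mapsto\theta_d(c_d)$ is therefore an endomorphism of $k$, and so is the identity. Thus $N$ is definably isomorphic to $U(\rho,\varphi)^*M$. Since $U(H,L)=\operatorname{Th}M$, the two interpretations are isomorphic. ∎

Lemmas 4.2 and 4.4 prove Proposition 4.1.

*Proof of Theorem B.* For (2)⇒(1), compose Propositions 2.1 and 4.1 with Zayton's biequivalence. The latter replaces each theory by a bi-interpretable one, so it preserves completeness.

Conversely, an interpretation $g$ between complete theories is conservative. Equality of two 2-cells is expressed by a set of sentences, one for each source sort. So $g\alpha=g\beta$ implies $\alpha=\beta$. ∎

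## 5. Proof of Theorem A

For part 1, apply Theorem B to $\operatorname{Ho}\mathbf T_\kappa$, with only identity 2-cells. For part 2, apply it to the complete theories in $\mathbf T_\kappa^\cong$. These satisfy B(2) by the preceding paragraph, which applies to any number of sorts. It remains to prove part 3.

**Lower bound.** Let $S$ have $\kappa$ sorts, each with exactly two elements and no further structure. Swapping the elements in any chosen set of sorts gives a 2-cell $\mathrm{id}_S\Rightarrow\mathrm{id}_S$. There are $2^\kappa$ such cells. In $\mathbf S_\lambda$, a 2-cell between given interpretations consists of finitely many formulas, so there are at most $\lambda$. Local faithfulness forces $\lambda\ge2^\kappa$.

**Construction.** For $M\models T$, let $B(M)$ be the disjoint union of the *blocks*
$$\{(r,\bar\sigma)\}\times M(\bar\sigma),$$
where $r<\kappa$ and $\bar\sigma$ is a finite sequence of sorts. For every assignment of suitably sorted $T$-formulas to the $n$-tuples of block labels, introduce an $n$-ary relation symbol. Interpret it on each product of blocks by the assigned formula. There are $2^\kappa$ symbols. Put
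$$WT=\operatorname{Th}\{B(M):M\models T\text{ is }\omega\text{-saturated}\}.$$

On each product of blocks, a first-order formula about $B(M)$ translates uniformly into an $L_{\infty\omega}$-formula about $M$. By back-and-forth, elementary embeddings between $\omega$-saturated structures preserve such formulas. So any such embedding $j$ induces an elementary embedding $B(j)$.

Let $f:S\to T$. If $M$ is $\omega$-saturated, then so is $f^*M$. Each block of $B(f^*M)$ is a quotient of finitely many definable sets in $M$. Place all these sets in distinct blocks of $B(M)$, independently of $M$. The domain, equality and relations of $B(f^*M)$ are then primitive relations of $B(M)$. This defines $Wf:WS\to WT$, with identifications
$$(Wf)^*B(M)\cong B(f^*M)$$
natural in $M$.

For $\eta:f\Rightarrow g$, the elementary embedding $B(\eta_M)$ has a blockwise definable, hence primitive, graph. It defines $W\eta$. The canonical isomorphisms $(gf)^*M\cong f^*g^*M$ and $\mathrm{id}^*M\cong M$ give the structural cells of $W$ in the same way. Their coherence follows from that of the model pseudofunctor [Z, §3]. Since $B(\eta_M)$ determines $\eta_M$, and every model has an $\omega$-saturated elementary extension, $W$ is locally faithful.

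Interpreting each sort $\sigma$ as the block $(0,\sigma)$ recovers $M$ from $B(M)$. This gives a conservative interpretation $T\to WT$. Both routes around the naturality square for $f$ recover $f^*M$, and the canonical identification is blockwise definable. These identifications give pseudonaturality.

**Reflecting interpretability.** Apply Theorem B to the interpretability preorder of $\mathbf T_\kappa$, with $|R|\ge2^\kappa$. This gives a pseudofunctor $U_0$ on $\mathbf T_\kappa$ that reflects interpretability. Let $W'T$ be the two-sorted disjoint union of $WT$ and $U_0T$, made single-sorted by Zayton's biequivalence. Then $W'$ retains the properties just proved, apart from the signature bound.

If $T$ is consistent, then $WT$ has a model of size at most $|R|$. A copy of it is definable in the sort $R$ of $U_0T$. So $W'T$ is interpretable in $U_0T$. An interpretation $W'S\to W'T$ therefore yields one $U_0S\to U_0T$, and hence one $S\to T$. If $T$ is inconsistent, it interprets every $S$. ∎

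## 6. Proof of Theorem C

**(1)⇒(2).** This implication is routine. Let a nonempty $\Delta$ witness that $S$ is sort-finite. By compactness, each sort is covered, uniformly in models of $S$, by finitely many definable partial functions on products of sorts in $\Delta$.

Let $S_0$ be the theory induced on the sorts in $\Delta$, with a primitive for every $S$-formula whose free variables have these sorts. The coverings present each sort of $S$ as a quotient of a finite disjoint union of $S_0$-definable sets. They give an interpretation $S\to S_0$ inverse to the evident $S_0\to S$. Now apply Zayton's theorem to $S_0$.

**(2)⇒(3) and (4).** Take a quasi-inverse of the inclusion.

**(3) or (4)⇒(1).** Let $U:\mathcal C\to\mathbf S_\lambda$ be locally faithful, and suppose that $S\in\mathcal C$ is not sort-finite. We use the fact that $U$ turns equality of 2-cells into a single sentence, on which one can then distinguish cases.

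For each finite set $\Delta$ of sorts, some $M_\Delta\models S$ has an element, of sort $\sigma_\Delta$ say, not definable from the $\Delta$-sorts. An automorphism of a suitable elementary extension moves this element and fixes the $\Delta$-sorts of $M_\Delta$. So there are elementary embeddings
$$\eta_\Delta,\zeta_\Delta:M_\Delta\to N_\Delta$$
that agree on $\Delta$ and differ on $\sigma_\Delta$.

Form a single-sorted structure $\mathfrak A_\Delta$ on the disjoint union of all sorts of $M_\Delta$ and $N_\Delta$. Give it predicates for these sorts, for their relations, and for the components of $\eta_\Delta$ and $\zeta_\Delta$. Add four symbols $X,Y,\alpha,\beta$, naming the two copies of $\sigma_\Delta$ and the two maps between them. The signature is independent of $\Delta$ and has size at most $\kappa$.

Let $\mathfrak A_\infty$ be an ultraproduct of these structures over an ultrafilter containing $\{\Delta:\sigma\in\Delta\}$ for every sort $\sigma$. Let $T$ be the common theory of the $\mathfrak A_\Delta$. For $i=\Delta$ or $\infty$, put $T_i=\operatorname{Th}\mathfrak A_i$, and let $h_i:T\to T_i$ be the identity translation.

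We now have parallel 2-cells $\eta,\zeta$ between interpretations $S\to T$. We also have parallel 2-cells $\alpha,\beta$ between interpretations $\mathrm{Eq}\to T$, where $\mathrm{Eq}$ is the pure theory of equality.

For parallel 2-cells $\gamma,\delta$ between interpretations into a theory $T'$, let $[\gamma=\delta]$ express $U\gamma=U\delta$ in the language of $UT'$. This is one sentence, because the values of $U$ are single-sorted. By local faithfulness, it is provable exactly when $\gamma=\delta$. Its translation by $Uh$ is equivalent to $[h\gamma=h\delta]$, and it implies $[\gamma s=\delta s]$ for every composable $s$.

Put $\phi=[\eta=\zeta]$ and $\psi=[\alpha=\beta]$. Suppressing the translations $Uh_i$, we have
$$UT_\infty\vdash\phi,\qquad UT_\Delta\vdash\phi\to\psi.\tag{$*$}$$
The first holds because $\eta$ and $\zeta$ agree on every sort in $\mathfrak A_\infty$. For the second, in $T_\Delta$ the pair $\alpha,\beta$ is isomorphic to the pair $\eta,\zeta$ whiskered by the interpretation $\mathrm{Eq}\to S$ selecting $\sigma_\Delta$. Note also that $\alpha\ne\beta$ in every $\mathfrak A_\Delta$, and hence in $\mathfrak A_\infty$.

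*Suppose $U$ is locally full.* There is a 2-cell that equals $U\alpha$ when $\phi$ holds and $U\beta$ otherwise. Write it as $U\gamma$. By $(*)$ and local faithfulness, $\gamma=\beta$ in every $\mathfrak A_\Delta$, while $\gamma=\alpha$ in $\mathfrak A_\infty$. But $\gamma=\beta$ also holds in the ultraproduct. This is a contradiction.

*Suppose $U$ is locally essentially surjective.* Let $Z$ be the two-sorted theory of two sets and two maps $a,b$ from the first to the second, each elementary for pure equality. Let $p,q:Z\to T$ interpret $(a,b)$ as $(\alpha,\alpha)$ and $(\alpha,\beta)$ respectively.

There is a piecewise interpretation $UZ\to UT$ that is $Up$ when $\phi$ holds and $Uq$ otherwise. It is isomorphic to $Uc$ for some $c:Z\to T$. Therefore
$$UT\vdash[ca=cb]\leftrightarrow(\phi\vee\psi).$$
By $(*)$, this sentence is provable in $UT_\infty$. In $UT_\Delta$ it is equivalent to the unprovable sentence $\psi$. Thus $ca\ne cb$ in every $\mathfrak A_\Delta$, while $ca=cb$ in $\mathfrak A_\infty$. Equality of these two maps is a single first-order sentence, so this contradicts Łoś's theorem.

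**The final assertion.** Let $S$ have countably many two-element sorts and no further structure. Take $\eta_\Delta$ to be the identity, and let $\zeta_\Delta$ swap the elements of one sort outside $\Delta$. Require $a,b$ in $Z$ to be bijections. All 2-cells in both arguments are then invertible, so the arguments apply to pseudofunctors $\mathbf T_\kappa^\cong\to\mathbf S_\lambda^\cong$. ∎
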